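\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}

\title[Special pieces and unipotent character sheaves]{On special pieces, the Springer correspondence, and the stalks of unipotent character sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple group in good characteristic. Achar and Sage matched the Springer correspondence on a special piece with a part of Lusztig's parametrization of the associated family. We extend their theorem to the whole parameter set, by computing the graded stalks of all unipotent character sheaves in the family at all elements whose unipotent part lies in the special piece. The formula requires a twist by a linear character for exactly four unipotent classes, in types $E_7$ and $E_8$.
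\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\bar\F_p$, with $p$ good, and let $W$ be its Weyl group. A two-sided cell $\bc$ of $W$ determines a special piece $P$ of the unipotent variety, a finite group $\Gamma$, and a family of unipotent character sheaves indexed by Lusztig's set $M(\Gamma)$. A representation $\chi$ of $W$ in $\bc$ has a label $\kappa(\chi)\in M(\Gamma)$ and a Springer correspondent $\nu(\chi)$. Achar and Sage~\cite{AS} proved that, when $\nu(\chi)$ is supported in $P$, these two can be identified. Their theorem involves only some of the representations in $\bc$, and only a part of $M(\Gamma)$.

Our aim is to account for all of $M(\Gamma)$. The missing labels appear once unipotent elements are replaced by arbitrary elements $g=su$ with unipotent part $u\in P$. We determine the stalk at $g$ of every sheaf in the family, with its grading and the action of the centralizer of $g$, in terms of fixed points on a smooth cover of $P$. The theorem of Achar and Sage is the top degree of the case $s=1$. Their proof uses symbols and tables, and they ask for a geometric one. Our argument derives it from the geometry of the cover, Lusztig's results for the special class and for trivial local systems, and a few properties of the groups $\Gamma$.

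The geometry we need is due to Kraft--Procesi~\cite{KP}, Fu--Juteau--Levy--Sommers~\cite{FJLS} and Juteau--Levy--Sommers--Yu~\cite{JLSY}. For $u$ in the special class, the formula is stated, without a twist, by Lusztig~\cite[Theorem~2.4]{Lres}, who refers to a method sketched in~\cite{Lfam}. We do not use that statement, and we show that it must be modified for four classes. Ciubotaru~\cite[Theorem~1.4]{Ci} computed the corresponding leading terms, with their roots of unity, for elliptic pairs in the exceptional groups; such pairs occur only for special classes. The symmetry between the members of a commuting pair that we exploit is the one studied there. The computation in Section~\ref{sect:ineq} follows the idea of the Kawanaka characters of Brunat--Dudas--Taylor~\cite{BDT}, and the sheaves of Section~\ref{sect:model} are the twisted sectors familiar from orbifold cohomology.

The theorem is stated in Section~\ref{sect:back}. Sections~\ref{sect:trace} and~\ref{sect:geom} prove the formula up to a linear character, and Section~\ref{sect:eps} decides when this character is trivial.

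\section{Background and definitions}
\label{sect:back}

\subsection{Special pieces and Lusztig's canonical quotient}

We identify $\bar{\mathbb Q}_\ell$ with $\C$. For $g\in G$, let $A(g)$ be the component group of $Z_G(g)$. If $\nu(\chi)=(C,\tau)$, we write $\chi=\chi_{C,\tau}$; the trivial representation corresponds to the regular class. Fix a cell $\bc$, with special class $O$, special piece $P$, and canonical quotient $\Gamma=\Ab(O)$. The group $\Gamma$ is an elementary abelian $2$-group in the classical types, and is $S_n$ with $n\le5$ in the exceptional types. We call $\bc$ \emph{exceptional} if $O$ is $A_4+A_1$ in $E_7$ or $E_8$, or $E_6(a_1)+A_1$ in $E_8$. In these cases $P=O$.

An element $m=(x,\sigma)$ of $M(\Gamma)$ consists of $x\in\Gamma$ and $\sigma\in\Irr Z_\Gamma(x)$, up to conjugacy. We say that $m$ lies \emph{over} $x$. It defines an irreducible conjugation-equivariant vector bundle $\cF^m$ on $\Gamma$, with fibre $\cF^m_x=\sigma$. Conjugacy in $\Gamma$ is written $\sim$.

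\subsection{The parametrization of unipotent characters and character sheaves}

Let $A_m$, for $m\in M(\Gamma)$, be the unipotent character sheaves of the family; they are pulled back from the adjoint group. We use the following known facts, for $G$ and for its Levi subgroups.

\begin{itemize}
\item[(P1)] Let $s$ be semisimple and $L=Z_G(s)$. The pullback of $A_m$ to the unipotent variety of $L$ along $v\mapsto sv$ is a shift of a semisimple perverse sheaf $K_{m,s}$. The latter has no odd cohomology and is supported in $\overline O\cap L$. See \cite[1.6]{Lres}, \cite[\S24]{LCS}, \cite[10.7]{Lsupp}, \cite{AA,Ta}.
\item[(P2)] We have $K_{\kappa(\chi),1}=\IC(\nu(\chi))$. For $\tau\in\Irr\Gamma$ we have $K_{(1,\tau),1}=\IC(O,\tau)$, and all other $K_{m,1}$ vanish on $O$. If $m$ is not in the image of $\kappa$, then $K_{m,1}=0$, except for the cuspidal sheaves $A_{(1,\mathrm{sgn})}$ attached to $G_2(a_1)$, $F_4(a_3)$ and $E_8(a_7)$. See \cite[0.5]{Lfam}, \cite{LCS,Sh}.
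\item[(P3)] If $C\subset P$, then $\chi_{C,1}$ lies in $\bc$ and $\kappa(\chi_{C,1})$ has the form $(x,1)$ \cite{Lnotes}.
\item[(P4)] Every $g$ acts on the stalk of $A_m$ at $g$ by the root of unity $\theta_m$ in the Frobenius eigenvalue of the unipotent character $\rho_m$. Moreover $\theta_{(x,\sigma)}=\omega(x)\tr\sigma(x)/\dim\sigma$. Here $\omega(x)=\pm\sqrt{-1}$ if $\bc$ is exceptional and $x\ne1$, and $\omega(x)=1$ otherwise. See \cite[11.2]{Lbook}, \cite[3.10]{Lres}.
\item[(P5)] Let $F$ be a split Frobenius map. Shift each $A_m$ so that its cohomology lies in even degrees. There are $F$-structures on these complexes such that, on every $G^{F^n}$,
\[
\Delta(m)\rho_m=\sum_{m'}\{m,m'\}\,\mathbf X_{m'}.
\]
Here $\mathbf X_{m'}$ is the characteristic function of $A_{m'}$, $\{\,,\}$ is Lusztig's Fourier matrix, and $\Delta(x,\sigma)=\omega(x)^2$. See \cite{Sh} and \cite[2.7, 3.4]{Ge}.
\end{itemize}

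For $g$ with Jordan decomposition $su$, we consider the $A(g)$-modules
\[
\cS^j_m(g)=\mathcal H_u^{-\dim(L\cdot u)-2j}(K_{m,s}),\qquad \cS_m(g)=\bigoplus_{j\ge0}\cS^j_m(g).
\]
Thus $\cS_m(g)$ is the total stalk of $A_m$ at $g$, and $\cS^0_m(g)$ records the summands of $K_{m,s}$ with support $\overline{L\cdot u}$.

A unipotent class of $L$ having $u$ in its boundary lies in a class of $G$ strictly larger than that of $u$. Hence, if $u\in O$, then $L\cdot u$ is open in $\overline O\cap L$, and $\cS_m(g)=\cS_m^0(g)$.

\subsection{The smooth cover of a special piece}
\label{sect:cover}

Fix $u\in P$ and an associated cocharacter $\lambda$. Then $R=Z_G(u,\lambda)$ is a Levi factor of $Z_G(u)$. Given commuting semisimple elements of $Z_G(u)$, we always choose $\lambda$ so that they lie in $R$.

Our geometric arguments take place over $\C$, by the usual comparison. The pair $(u,R)$ lifts to the Witt vectors, with $R$ smooth and with the same component group in both fibres \cite{Mc,Ha}. Embed the Witt vectors in $\C$. Commuting semisimple elements of $R$ generate a finite group of order prime to $p$, which therefore lifts to the complex group, uniquely up to conjugacy, together with a maximal torus of its centralizer. The centralizers in $G$ of $s$ and of its lift have the same root datum. So they have the same unipotent classes, closure order and component groups. By the algorithm of \cite[\S24]{LCS}, the simple equivariant perverse sheaves on their unipotent varieties have the same stalks. In particular, $K_{m,s}$ has a complex counterpart with the same stalks. We use the same letters for corresponding objects.

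Let $\pi:X\to P$ be the normalization of the complex special piece in the Galois cover of $O$ with group $\Gamma$. The group $G$ acts on the left of $X$, and $\Gamma$ on the right. Choose $\xi\in\pi^{-1}(u)$, let $H\subset\Gamma$ be its stabilizer, and let $V$ be the normal space to $G\xi$ at $\xi$. For $h\in Z_G(u)$ put
\[
\bar h=\{y\in\Gamma\mid h\xi=\xi y\}.
\]
This is a coset of $H$, and $h\mapsto\bar h$ is a homomorphism $A(u)\to N_\Gamma(H)/H$. The group $\tilde R=\{(h,y)\mid h\in R,\ y\in\bar h\}$ acts on $V$ by $v\mapsto hvy^{-1}$.

\begin{prop}\label{prop:cover}
The variety $X$ is smooth, and the Slodowy slice $\Sigma$ to $u$ in $P$ is $R$-equivariantly isomorphic to $V/H$. One can write $\Gamma$ as a product of symmetric groups so that $H$ is a Young subgroup and
\[
V=\bigoplus_B\mathfrak h_B\otimes E_B.
\]
Here $B$ runs over the blocks of $H$ of size at least $2$, $\mathfrak h_B$ is the reflection representation, and $E_B\neq0$ is a symplectic space. The map $R^\circ\to\prod_B Sp(E_B)$ is surjective.
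\end{prop}

\begin{proof}
By \cite{KP,FJLS}, $P$ is normal, and its slice at the minimal class is $V_0/H_0$, where $H_0$ is a product of symmetric groups and $V_0$ has the displayed form. By \cite{JLSY}, the monodromy map $H_0\to\Gamma$ is injective, and it is bijective if $G$ is exceptional and $P\ne O$. The preimage of this slice is therefore a disjoint union of copies of $V_0$. So $X$ is smooth, and $H$ and $V$ are a stabilizer and a normal space in $V_0$.

The component of $\pi^{-1}(\Sigma)$ through $\xi$ is smooth and symplectic. The Kazhdan action contracts it to $\xi$ and gives weight $2$ to the symplectic form. Hence it is $\tilde R$-equivariantly isomorphic to $V$, with weight $1$. The functions of degree $2$ on a Slodowy slice are the Hamiltonians of $R$. Thus $\operatorname{Lie}R$ maps onto $S^2(V^*)^H=\bigoplus\mathfrak{sp}(E_B)$.
\end{proof}

\subsection{Statement of the main result}

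Let $g=su$ with $s\in R$. For $x\in\bar s$, let $V^{s,x}$ be the fixed space of $(s,x)\in\tilde R$, and put $d(s,x)=\frac12\dim V^{s,x}$. Define
\[
\cT^j_m(g)=\Bigl(\bigoplus_{x\in\bar s,\ d(s,x)=j}\cF^m_x\Bigr)^{H},\qquad \cT_m(g)=\bigoplus_j\cT^j_m(g).
\]
An element $h\in Z_R(s)$ acts on these spaces through any $y\in\bar h$. This makes them $A(g)$-modules.

\begin{thm}\label{thm:main}
Let $g=su$ be an element of $G$ with $u\in P$.
\begin{enumerate}
\item There is a linear character $\eps_g$ of $A(g)$ such that
\[
\cS^j_m(g)\simeq\eps_g\otimes\cT^j_m(g)\qquad\text{for all $m\in M(\Gamma)$ and all $j$.}
\]
If $s=1$, then $\eps_g$ is trivial.
\item The character $\eps_g$ is trivial unless $u$ lies in the class $A_4+A_1$ of $E_7$, or in one of the classes $A_4+A_1$, $A_4+2A_1$, $E_6(a_1)+A_1$ of $E_8$. For each of these four classes, it is nontrivial for some $s$.
\end{enumerate}
\end{thm}

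In type $A$ we have $\Gamma=1$ and $P=O$, and the theorem says that the Littlewood--Richardson coefficient of a union of partitions is $1$. We exclude this case from now on, so that $p$ is very good.

\begin{rmks}
(1) Let $s=1$, and let $C$ be the class of $u$. The elements of $H$ with no nonzero fixed vector in $V$ are the $H$-conjugates of a Coxeter element $t$, and $N_\Gamma(H)/H\simeq Z_\Gamma(t)/Z_H(t)$. By (P2), the case $j=0$ says that the representations in $\bc$ supported on $C$ are those labelled $(t,\sigma)$ with $\sigma$ trivial on $Z_H(t)$, apart from the three cuspidal labels, and that the local system is $h\mapsto\sigma(\bar h)$. These local systems are irreducible and distinct, so $\Ab(C)\simeq N_\Gamma(H)/H$. The closure order is the reverse inclusion order on the groups $H$. This is the theorem of~\cite{AS}.

(2) Let $\mathcal B^L_u$ be the Springer fibre of $u$ in $L$, of dimension $r$. For \emph{every} $\chi$ in $\bc$, the theorem gives
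\[
\cS^j_{\kappa(\chi)}(g)=\Hom_{W_L}\bigl(\chi,H^{2r-2j}(\mathcal B_u^L)\bigr)\simeq\eps_g\otimes\cT^j_{\kappa(\chi)}(g).
\]
For $j=0$, this expresses through $\kappa(\chi)$ the multiplicity in $\chi|_{W_L}$ of each representation whose Springer support lies in $P$.

(3) The theorem applies to any connected reductive group, provided that one retains only the action of the centralizer of $u$ in $Z_G(s)^\circ$. It cannot be extended to bad characteristic: (P3), which it implies, fails for $Sp_4$ when $p=2$.
\end{rmks}

\section{The stalks: Traces}
\label{sect:trace}

Throughout, $s$ and $h$ denote commuting semisimple elements of $R$, and $g=su$. Every element of $A(g)$ is represented by such an $h$.

\subsection{Commuting pairs in $\Gamma$}

The functions $\psi_m(x,y)=\tr(y,\cF^m_x)$ form a basis of the conjugation-invariant functions on commuting pairs in $\Gamma$. They satisfy $\sum_{m'}\{m,m'\}\psi_{m'}(x,y)=\psi_m(y,x)$. Put
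\[
f_m(s,h)=\tr(h,\cS_m(g)),\qquad \hat f_m=\sum_{m'}\{m,m'\}f_{m'}.
\]
There is a unique invariant function $\mu_{s,h}$ on commuting pairs such that, for all $m$,
\[
f_m(s,h)=\sum_{x,y}\mu_{s,h}(x,y)\psi_m(x,y),\qquad
\hat f_m(s,h)=\sum_{x,y}\mu_{s,h}(x,y)\psi_m(y,x).
\]
Define $o_{s,h}$ in the same way from $\cT_m(g)$. It is the average over $\Gamma$-conjugation of $|H|^{-1}$ times the indicator function of the commuting pairs in $\bar s\times\bar h$. Our first goal is to show that $\mu_{s,h}$ is proportional to $o_{s,h}$.

Since $u\in Z_G(g)^\circ$, (P4) gives $f_m(s,sh)=\theta_mf_m(s,h)$. In other words,
\begin{equation}\label{eqn:T}
\mu_{s,sh}(x,xy)=\omega(x)\,\mu_{s,h}(x,y).
\end{equation}

\begin{lem}\label{lem:group}
\begin{enumerate}
\item Two commuting pairs $(x,y)$ and $(x',y')$ in $\Gamma$ are conjugate if $x\sim x'$ and $x^iy\sim x'^iy'$ for all $i$.
\item Suppose that $H\neq1$, with Coxeter element $t$. Let $a\in Z_\Gamma(t)/Z_H(t)$ and $b\in N_\Gamma(H)/H$. If every element of $a$ is $\Gamma$-conjugate to an element of $b$, then $a$ and $b$ are conjugate in $N_\Gamma(H)/H$.
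\item A class of $\Gamma$ meets $\bar s$ in at most one $H$-orbit, with one exception: if $\bar s=H$ is $S_2\times S_2$ or $S_3\times S_2$ inside $S_4$ or $S_5$, then the transpositions form two orbits.
\end{enumerate}
\end{lem}

\begin{proof}
All three are clear if $\Gamma$ is abelian, so let $\Gamma=S_n$ with $n\le5$.

(1) We may assume that $x=x'$. If $x=(12)(34)$, the five classes of $Z_\Gamma(x)$ are distinguished by the cycle types of $y$ and $xy$. Otherwise $Z_\Gamma(x)$ is the product of $\langle x\rangle$ and the symmetric group on the fixed points of $x$. Write $y=x^ky_0$ accordingly. Then $y_0$ is the unique element of $\langle x\rangle y$ with the most fixed points. This determines $x^k$ and the class of $y_0$.

(2) The quotient has order at most $2$, except for $S_2\subset S_5$, where it is $S_3$. If $a$ is trivial, then $1\in b$. If $a$ is nontrivial, it contains a permutation with fewer cycles than any element of $H$, so $b$ is nontrivial. For $S_2\subset S_5$, elements of order divisible by $3$ occur exactly in the cosets of order $3$.

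(3) This is clear for $H=1$ and for $\bar s=H$. The remaining cosets are $(34)S_2$, $(345)S_2$, $(45)S_3$ and $(13)(24)(S_2\times S_2)$. In each of them, the cycle type determines the $H$-orbit.
\end{proof}

\subsection{An inequality}
\label{sect:ineq}

In this subsection and the next, $G$ may be replaced by any of its Levi subgroups.

Choose a split Frobenius map $F$ over $\F_q$, with $q\equiv1\pmod 4$, for which $s$, $u$, $h$ and $\lambda$ are rational. Put $F_n=\operatorname{ad}(h^{\pm1})\circ F^n$, with the sign chosen so that $F_n$ acts on stalks at $g$ as $hF^n$. By Lang's theorem, $F_n$ is conjugate to $F^n$ on $G$ and on the connected group $L$.

A sequence of the form $n\mapsto\sum c_i\alpha_i^n$, with all $\alpha_i\neq0$, has a well-defined \emph{value at $0$}, namely $\sum c_i$. If the sequence takes only finitely many values, it is periodic, and so equals its value at $0$ for all sufficiently divisible $n$. By (P5), the values $\rho_m(g)$ for the groups $G^{F_n}$ form a sequence of this form, with value $\Delta(m)\hat f_m(s,h)$ at $0$.

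\begin{prop}\label{prop:ineq}
If $u\in O$, then $|\hat f_m(s,h)|\le|\hat f_m(1,h)|$. Equality holds if the right side is $1$.
\end{prop}

\begin{proof}
Let $U_i$ be generated by the root subgroups of $\lambda$-weight at most $-i$, and put $U=U_1^{F_n}$. Following Kawanaka, $u$ defines a linear character of $U_2^{F_n}$, above which lies a unique irreducible character $\eta$ of $U$. The character $\gamma^G$ of $G^{F_n}$ induced from $\eta$ is the generalized Gelfand--Graev character of $u$. The same construction in $L$ gives a character $\eta^L$ of $U^s$ and a character $\gamma^L$.

The order of $s$ is prime to $p$, and $s$ fixes $\eta$. By Glauberman's theorem \cite[13.6]{Is}, $\eta$ extends to $\langle s\rangle\ltimes U$ so that $v\mapsto\pm\eta(sv)$ is an irreducible character of $U^s$. It lies above the linear character defined by $u$, so it is $\eta^L$.

Let $D$ denote Alvis--Curtis duality. Let $\phi(v)=\rho_m(sv)$ for unipotent $v\in L^{F_n}$, and let $\phi$ be zero elsewhere. Then $(D_G\rho_m)(sv)=\pm(D_L\phi)(v)$ for unipotent $v$ \cite[8.16]{DM}. A function on $sU$ invariant under $U$-conjugation has the same average over $sU$ as over $sU^s$. Writing $\rho_m^*$ for the irreducible character $\pm D_G\rho_m$, we obtain
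\begin{equation}\label{eqn:glaub}
\tr\bigl(s,\Hom_U(\eta,\rho_m^*)\bigr)=\pm\langle D_L\phi,\gamma^L\rangle.
\end{equation}

Write $\phi=\sum\phi_I$ according to the blocks $I$ of the generalized Springer correspondence of $L$. By (P1) and (P5), each $\phi_I$ vanishes on the classes having $u$ in their boundary. Lusztig's formula for $\gamma^L$ \cite[\S\S7--8]{Lsupp}, which is valid for our $p$ by \cite{Ta}, therefore gives
\[
\langle D_L\phi_I,\gamma^L\rangle=\zeta_I\,q^{-nb_I}\phi_I(u).
\]
Here $b_I$ is independent of $n$. Up to inversion, the fourth root of unity $\zeta_I$ is the normalized eigenvalue of the Fourier transform on the cuspidal function of $I$, multiplied by $(-1)^k$, where $k$ is the semisimple rank of the Levi subgroup of $I$. This sign is that of the shift in the Fourier--Deligne transform. Hence $\zeta_I^{\pm1}$ is the normalized eigenvalue of $F^n$ on the line of morphisms from the cuspidal perverse sheaf to its transform, and so $\zeta_I=\alpha_I^n$ for a constant $\alpha_I$.

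It follows that $\langle D_L\phi,\gamma^L\rangle$ has value $\Delta(m)\hat f_m(s,h)$ at $0$. The dimension of $\Hom_U(\eta,\rho_m^*)$ is bounded independently of $n$ (\cite[11.2]{Lsupp}, \cite[15.4]{Ta}). So, by \eqref{eqn:glaub}, this sequence takes finitely many values. The same applies to $s=1$. For sufficiently divisible $n$, therefore, $\pm\hat f_m(s,h)$ is the trace of an operator of finite order on a space of dimension $|\hat f_m(1,h)|$.
\end{proof}

\subsection{The special class}

\begin{prop}\label{prop:special}
If $u\in O$, then $\mu_{s,h}=\eps_g(h)\,o_{s,h}$ for a linear character $\eps_g$ of $A(g)$. Moreover $\eps_u=1$ and $\eps_g(s)=\omega(\bar s)$.
\end{prop}

\begin{proof}
Here $H=1$. By (P2), $\mu_{1,h}=o_{1,h}$, so $\hat f_m(1,h)=0$ unless $m$ lies over $\bar h$. By Proposition~\ref{prop:ineq}, $\mu_{s,h}(x,y)\ne0$ implies $y\sim\bar h$. Applying this to $s^ih$ and using \eqref{eqn:T}, we get $x^iy\sim\bar s^i\bar h$ for all $i$.

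In particular, $\mu_{s,1}$ is supported on the conjugates of $(\bar s,1)$. Thus $\cS_m(g)=0$ unless $m$ lies over $\bar s$, and so $\mu_{s,h}(x,y)\ne0$ also implies $x\sim\bar s$. By Lemma~\ref{lem:group}(1), $\mu_{s,h}=\eps_g(h)o_{s,h}$ for some scalar $\eps_g(h)$. Then $\eps_g$ is the character of $\cS_{(\bar s,1)}(g)$. Its degree is $|\hat f_{(1,1)}(s,1)|$, which equals $1$ by Proposition~\ref{prop:ineq}. The value $\eps_g(s)$ is given by (P4).
\end{proof}

\subsection{Passage to a Levi subgroup}

Let $S$ be a torus centralizing $s$, $u$ and $h$. Let $M=Z_G(S)$, and let $Q=MU_Q$ be a parabolic subgroup. We enlarge $q$ so that $S$ is split. Write the Harish-Chandra restriction of $\rho_m$ as $\sum_k a_{mk}\rho_k^M$, where $k$ runs over the labels of all families of $M$. The integers $a_{mk}\ge0$ do not depend on the field. Frobenius eigenvalues are constant on Harish-Chandra series, so $a_{mk}\neq0$ implies $\theta_m=\theta_k$.

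The restriction of $\rho_m$, evaluated at $g$, is the average of $\rho_m$ over $gU_Q^{F_n}$. By (P5) and the trace formula, its value at $0$ is a combination of the Lefschetz numbers of $h$ on the groups $H_c^*(gU_Q,A_{m'})$. The torus $S$ commutes with $h$, and its only fixed point on $gU_Q$ is $g$. By localization, these Lefschetz numbers are the traces on the stalks at $g$. Therefore
\begin{equation}\label{eqn:levi}
\Delta(m)\hat f_m(s,h)=\sum_k a_{mk}\Delta(k)\hat f_k^M(s,h).
\end{equation}
This identity holds for every unipotent $u\in M$. Its right side is unchanged if $s$ is multiplied by an element of $S$.

We call a nontrivial torus $S\subset Z_R(s,h)$ \emph{admissible} if $V^S=0$. We let $SL_2(\Z)$ act on commuting pairs through the moves $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$.

\begin{prop}\label{prop:levi}
Suppose that $S$ is admissible and that $\bc$ is not exceptional. Then $u$ is special in $M$. Let $\Gamma_M$ be its canonical quotient in $M$, let $\eps^M_g$ be the character given by Proposition~\ref{prop:special} for $M$, and put $\tilde\mu_{s,h}=\eps_g^M(h)^{-1}\mu_{s,h}$. Then $\tilde\mu_{s,h}$ depends only on the images $s_M,h_M\in\Gamma_M$, and
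\[
\tilde\mu_{\gamma(s,h)}(\gamma(x,y))=\tilde\mu_{s,h}(x,y)\qquad\text{for all }\gamma\in SL_2(\Z).
\]
\end{prop}

\begin{proof}
Fix $m$. Consider the special classes of $M$ whose closure contains $u$ and whose family contains a label $k$ with $a_{mk}\ne0$. By (P1), only these contribute to \eqref{eqn:levi}. Let $O'$ be a maximal one, and apply \eqref{eqn:levi} to $u'\in O'$ and a pair $(1,h')$ in $Z_M(u')$. The right side is $\pm\sum a_{mk}\dim\sigma$, summed over the labels $k=(x,\sigma)$ of the family of $O'$ that lie over the image of $h'$. This is nonzero for a suitable $h'$. Hence $O'\subset\overline O$.

If $u$ were in the boundary of $O'$, then $O'$ would meet $\Sigma$ in an $S$-fixed point other than $u$. This is impossible, since $V^S=0$. So the only class that can contribute is $M\cdot u$. Some class does contribute, since $\cS_{(1,1)}(u)\ne0$. Thus $u$ is special in $M$. Its family in $M$ is not exceptional, for otherwise $u$ would lie in the class $A_4+A_1$ of $E_8$.

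By Proposition~\ref{prop:special}, the identity \eqref{eqn:levi} now reads
\[
\sum_{x,y}\tilde\mu_{s,h}(x,y)\psi_m(y,x)=\sum_{k\in M(\Gamma_M)}a_{mk}\psi_k(h_M,s_M).
\]
So $\tilde\mu_{s,h}$ depends only on $s_M$ and $h_M$. Replacing $s$ by $sh$ multiplies each nonzero term on the right by $\theta_k=\theta_m$. This proves the invariance under the second move. Invariance under the first follows from \eqref{eqn:T} and $\eps^M_g(s)=1$.
\end{proof}

Note that $\tilde\mu_{s,h}=\mu_{s,h}$ if $s=1$ or $h=1$, and that the functions $o_{s,h}$ have the same invariance under $SL_2(\Z)$.

\section{The stalks: Geometry}
\label{sect:geom}

Proposition~\ref{prop:special} proves Theorem~\ref{thm:main}(1) for $u\in O$. In this section, $u$ lies in a class $C\subset P$ other than $O$. Thus $H\ne1$, and $\bc$ is not exceptional.

\subsection{Fixed points on the cover}
\label{sect:model}

\begin{lem}\label{lem:torus}
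Every pair $(s,h)$ has an admissible torus.
\end{lem}

\begin{proof}
The order-preserving permutations of blocks form a complement to $H$ in $N_\Gamma(H)$. Choose $x\in\bar s$ and $y\in\bar h$ in this complement. Then $(s,x)$ and $(h,y)$ commute. They generate a finite abelian group $\Lambda$, which acts symplectically on $\bigoplus E_B$ and permutes the summands.

The stabilizer of $B$ in $\Lambda$ is generated by two elements. As $Sp(E_B)$ is simply connected, the image of this stabilizer lies in a maximal torus of $Sp(E_B)$. Transport that torus diagonally along the $\Lambda$-orbit of $B$, and take the product over all orbits. The result is a torus of $\prod Sp(E_B)$ which commutes with $\Lambda$ and fixes no nonzero vector of $V$. By Proposition~\ref{prop:cover}, $Z_R(s,h)^\circ$ maps onto the identity component of the centralizer of $\Lambda$ in $\prod Sp(E_B)$. So our torus is the image of a torus in $Z_R(s,h)$.
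\end{proof}

For $x\in\Gamma$, the fixed point variety $X^{s,x}=\{z\in X\mid sz=zx\}$ is smooth and closed. Since $\pi$ is finite,
\[
B_{m,s}=\Bigl(\pi_*\bigoplus_{x\in\Gamma}\cF^m_x\otimes\C_{X^{s,x}}[\dim X^{s,x}]\Bigr)^\Gamma
\]
is a semisimple $L$-equivariant perverse sheaf on $P\cap L$. (The shift is taken on each component separately.) The dimension of $X^{s,x}$ at $\xi$ is $\dim(L\cdot u)+2d(s,x)$. Hence the stalk of $B_{m,s}$ at $u$ in degree $-\dim(L\cdot u)-2j$ is $\cT^j_m(g)$.

\subsection{Unipotent elements}

\begin{prop}\label{prop:unip}
We have $\cS^j_m(u)\simeq\cT^j_m(u)$ for all $m$ and $j$. Consequently $\mu_{1,h}=o_{1,h}$ and $\mu_{s,1}=o_{s,1}$.
\end{prop}

\begin{proof}
The last equality follows from the one before it by Proposition~\ref{prop:levi}. For the first assertion, we use descending induction on $C$, and omit $u$ from the notation. The sheaves $K_{m,1}$ and $B_{m,1}$ have the same simple summands on the classes above $C$. So $\cS^j_m\simeq\cT^j_m$ for $j>0$, and it remains to treat $j=0$.

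Let $t$ be a Coxeter element of $H$. Then $\cT^0_m=(\cF^m_t)^{Z_H(t)}$. If $m$ lies over $1$, then $\cT^0_m=0$, and $\cS^0_m=0$ by (P2). Therefore
\begin{equation}\label{eqn:one}
\mu_{1,h}(1,y)=o_{1,h}(1,y)\qquad\text{for all $h$ and $y$.}
\end{equation}

We first compare dimensions. The function $\delta=\mu_{1,1}-o_{1,1}$ is $SL_2(\Z)$-invariant by Proposition~\ref{prop:levi}, and
\[
\sum_{x,y}\delta(x,y)\psi_m(x,y)=\dim\cS^0_m-\dim\cT^0_m.
\]
By \eqref{eqn:one} and invariance, $\delta(x,1)=0$ for all $x$. That is,
\[
\sum_\sigma\dim\sigma\,\bigl(\dim\cS^0_{(x,\sigma)}-\dim\cT^0_{(x,\sigma)}\bigr)=0.
\]
For $x\not\sim t$, this forces $\cS^0_{(x,\sigma)}=0$. So $\delta(x,y)\ne0$ implies $x\sim t$ and, by invariance, $x^iy\sim t$ for all $i$.

If $\Gamma$ is abelian or $\langle x,y\rangle$ is cyclic, these conditions give $y\in\langle x\rangle$ and then $t=1$, which is false. The noncyclic abelian subgroups of $S_5$ have order $4$. Hence $\delta=0$, except possibly when $t=(12)(34)$, where $\delta(t,\cdot)$ vanishes outside the class of $(13)(24)$ in $Z_\Gamma(t)$. In that case the representation $\bigoplus_\sigma\sigma^{\oplus\dim\cS^0_{(t,\sigma)}}$ has degree $2$, is trivial on $H$, and has trace zero on $4$-cycles. It is thus the regular representation of $Z_\Gamma(t)/H$, and $\delta=0$ here too.

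We now compare traces. We have just seen that $\cS_{(t,\sigma)}=\cS^0_{(t,\sigma)}$ vanishes unless $\sigma$ is trivial on $Z_H(t)$. So $\mu_{1,h}(t,\cdot)$ is a class function on $Z_\Gamma(t)/Z_H(t)$.

Suppose that $y$ is not conjugate to an element of $\bar h$. By \eqref{eqn:one} and Proposition~\ref{prop:levi}, $\mu_{h,1}(y,1)=0$. This says that $\sum_\sigma\dim\sigma\cdot\dim\cS_{(y,\sigma)}(hu)=0$. All these stalks are then zero, so $\mu_{h,1}(y,\cdot)=0$, and hence $\mu_{1,h}(\cdot,y)=0$. By Lemma~\ref{lem:group}(2), $\mu_{1,h}(t,\cdot)$ is supported on the class of $\bar h$. It follows that
\[
\cS^0_{(t,\sigma)}\simeq\cS^0_{(t,1)}\otimes\cT^0_{(t,\sigma)}.
\]
By (P2) and (P3), some $\cS^0_{(x,1)}$ is the trivial representation. Necessarily $x\sim t$, and the proof is complete.
\end{proof}

\subsection{Arbitrary elements}

\begin{prop}\label{prop:total}
There is a linear character $\eps_g$ such that $\cS_m(g)\simeq\eps_g\otimes\cT_m(g)$ for all $m$.
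\end{prop}

\begin{proof}
We show that $\mu_{s,h}$ is a multiple of $o_{s,h}$. Choose an admissible torus.

Suppose first that $G$ is classical, so that $\Gamma$ is abelian. Since $\mu_{s,1}=o_{s,1}$, the stalk $\cS_{(x,\sigma)}(g)$ vanishes unless $x\in\bar s$ and $\sigma|_H=1$. So $\mu_{s,h}(x,y)$ vanishes for $x\notin\bar s$, and is unchanged when $y$ is multiplied by an element of $H$. Apply this to the pair $(h,s^{-1})$ and use Proposition~\ref{prop:levi}. We find that $\mu_{s,h}(x,y)$ vanishes for $y\notin\bar h$, and is unchanged when $x$ is multiplied by an element of $H$. Thus it is a multiple of $o_{s,h}$.

Now suppose that $G$ is of exceptional type. Since $M$ is a proper Levi subgroup, $\Gamma_M$ is trivial, $S_2$ or $S_3$. So $s_M$ and $h_M$ generate a cyclic group, and some $\gamma\in SL_2(\Z)$ takes $(s,h)$ to a pair $(s',h')$ with $s'_M=1$. By Propositions~\ref{prop:levi} and~\ref{prop:unip},
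\[
o_{1,s'}=\mu_{1,s'}=\mu_{1,1}=o_{1,1},
\]
so $\bar s'=H$. Therefore $\tilde\mu_{s',h'}=\mu_{1,h'}=o_{1,h'}=o_{s',h'}$. Applying $\gamma^{-1}$ gives
\begin{equation}\label{eqn:epsM}
\mu_{s,h}=\eps^M_g(h)\,o_{s,h}.
\end{equation}

In both cases, write $\mu_{s,h}=\eps_g(h)o_{s,h}$. Then $\eps_g(1)=1$. By Lemma~\ref{lem:group}(3), the class of some $x$ meets $\bar s$ in exactly one $H$-orbit. For this $x$, the module $\cT_{(x,1)}(g)$ is trivial of dimension $1$. So $\eps_g$ is the character of $\cS_{(x,1)}(g)$.
\end{proof}

\subsection{The grading}

We now finish the proof of Theorem~\ref{thm:main}(1), by descending induction on $C$. The fixed point set $\Sigma^s$ is a transverse slice to $L\cdot u$ in $P\cap L$. It is the union of the images of the spaces $V^{s,x}$, for $x\in\bar s$. By induction, the summands of $K_{m,s}$ on a class $L\cdot u'$ above $u$ are those of $B_{m,s}$, with the local system tensored by $\eps_{su'}$.

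Suppose that $d(s,x)>0$. The points of $V^{s,x}$ with generic stabilizer in $H$ form the complement of finitely many proper symplectic subspaces. This set is simply connected and maps into a single class $L\cdot u'$. The pullback of $\eps_{su'}$ to it is therefore constant, with fibre a line $\ell_x$. These lines are independent of $m$, and are permuted by the preimage of $Z_R(s)$ in $\tilde R$. Finite direct images commute with intermediate extension, so
\begin{equation}\label{eqn:graded}
\cS^j_m(g)\simeq\Bigl(\bigoplus_{x\in\bar s,\ d(s,x)=j}\ell_x\otimes\cF^m_x\Bigr)^H\qquad\text{for }j>0.
\end{equation}

Fix a class $\mathcal K$ of $\Gamma$ that meets $\bar s$, and consider the labels $m=(x,\sigma)$ over it. Suppose first that $d(s,\cdot)$ has a constant value $d$ on $\mathcal K\cap\bar s$. By Proposition~\ref{prop:total}, it suffices to show that $\cS_m(g)=\cS^d_m(g)$. For $d=0$, this follows from \eqref{eqn:graded}. For $d>0$, we use the fact that the regular representation of $Z_\Gamma(x)$ is free over $Z_H(x)$. With \eqref{eqn:graded}, it gives
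\[
\sum_\sigma\dim\sigma\cdot\dim\cS^d_{(x,\sigma)}(g)=\sum_\sigma\dim\sigma\cdot\dim\cT_{(x,\sigma)}(g).
\]
Since $\dim\cT_m(g)=\dim\cS_m(g)$, there is no room for any other degree.

Otherwise we are in the exceptional case of Lemma~\ref{lem:group}(3). There are two orbits, with representatives $x_1$ and $x_2$, and $d(s,x_1)\ne d(s,x_2)$. No element of $Z_R(s)$ can exchange the orbits, so the preimage of $Z_R(s)$ in $\tilde R$ is $Z_R(s)\times H$. For $i=1,2$, restriction is a bijection from the linear characters of $Z_\Gamma(x_i)$ to those of $Z_H(x_i)$. Hence $\cT_m(g)=0$, and so $\cS_m(g)=0$, if $\sigma$ is linear and nontrivial. By \eqref{eqn:graded}, $Z_H(x_i)$ acts trivially on $\ell_{x_i}$ whenever this line is defined.

Taking $\sigma=1$, we see that $\ell_{x_i}$ is a summand of $\eps_g\oplus\eps_g$. Thus \eqref{eqn:graded} is the required formula for $j>0$. The case $j=0$ follows from Proposition~\ref{prop:total} by subtraction. \qed

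\section{The linear character}
\label{sect:eps}

It remains to prove Theorem~\ref{thm:main}(2). We will use the following consequence of part~(1).

\begin{lem}\label{lem:test}
Suppose that $u\in O$ or that $\Gamma$ is abelian. If $\chi^L_{u,1}$ occurs in $\chi|_{W_L}$ for some $\chi$ in $\bc$ with $\kappa(\chi)=(x,1)$, then $\eps_g=1$.
\end{lem}

\begin{proof}
The module $\cS_{(x,1)}(g)$ contains the trivial representation, and it is either zero or $\eps_g$.
\end{proof}

\subsection{The exceptional types}

We begin with the four listed classes. If $\bc$ is exceptional and $\bar s\ne1$, then $\eps_g(s)=\pm\sqrt{-1}$ by Proposition~\ref{prop:special}.

For $A_4+2A_1$ in $E_8$, let $s$ be an involution with $L$ of type $E_7A_1$. Take $u$ to be of type $A_4+A_1$ in the first factor and regular in the second. The element $s$ lies in the centre of a Levi subgroup of type $A_4+2A_1$ containing $u$. This centre is connected, so $\bar s=1$ and $\cS^0_{(1,1)}(g)=\eps_g$. The $b$-invariants of $\chi_{O,1}$ and $\chi^L_{u,1}$ are $24$ and $11$, so $-1\in W_L$ acts on them by opposite signs. Hence $\chi^L_{u,1}$ does not occur in $\chi_{O,1}|_{W_L}$, and $\eps_g\ne1$.

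\begin{lem}\label{lem:rich}
If $G\times^QU_Q\to\overline O$ is birational for a parabolic subgroup $Q=MU_Q$, then $\eps_g=1$ whenever $u\in O$.
\end{lem}

\begin{proof}
Take $u\in U_Q$. Then $Z_G(u)\subset Q$, so we may assume that $s\in M$. The class $L\cdot u$ is open in $\overline O\cap L$, so it is the Richardson class of $L\cap Q$. Thus $\chi^L_{u,1}$ occurs in $\Ind_{W_{L\cap M}}^{W_L}\mathrm{sgn}$. By Mackey's formula, it occurs in $\chi|_{W_L}$ for some constituent $\chi$ of $\Ind_{W_M}^W\mathrm{sgn}$. The special class of the family of $\chi$ has dimension at most $\dim O$, and by (P1) its closure contains $u$. So $\chi$ lies in $\bc$.

The part of $\Ind_{W_M}^W\mathrm{sgn}$ lying in $\bc$ is a left cell representation. By \cite[\S3]{Llead}, there is a subgroup $\Gamma_0\subset\Gamma$ such that the multiplicity of $(x,\sigma)$ in it is that of $\sigma$ in $\C[(\Gamma/\Gamma_0)^x]$. By \cite{BM}, the multiplicity of $(1,\tau)$ is also that of $\tau$ in the permutation representation on the fibre of $G\times^QU_Q$ over $u$. This fibre is a point, so $\Gamma_0=\Gamma$. Hence $\kappa(\chi)$ has the form $(x,1)$, and Lemma~\ref{lem:test} applies.
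\end{proof}

Now let $u$ lie outside the four classes. We show that $\eps_g(h)=1$ by induction on the rank, using the classical case, which is proved independently below.

If $Z_R(s,h)$ is infinite, there is an admissible torus: for $u\in O$ any nontrivial torus will do, and otherwise we use Lemma~\ref{lem:torus}. The proof of \eqref{eqn:epsM} applies also to $u\in O$, and gives $\eps_g(h)=\eps^M_g(h)$. This is the product of the corresponding numbers for the simple factors of $M$, which are simply connected. Each of them is $1$, by induction or by the classical case.

If $Z_R(s,h)$ is finite, then $u\in O$ by Lemma~\ref{lem:torus}. The classes admitting such a pair are listed in \cite[Proposition~2.4]{Ci}. Apart from excluded classes, they are all even, except for $D_7(a_2)$ in $E_8$. Even classes satisfy the hypothesis of Lemma~\ref{lem:rich}, with $Q$ the Jacobson--Morozov parabolic subgroup. So does $D_7(a_2)$, by \cite[Corollary~5.11]{Fu}.

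\subsection{Types $B$, $C$ and $D$}

By \eqref{eqn:levi}, the number $\eps_g(h)$ does not change when $s$ is multiplied by an element of a torus in $Z_R(s,h)$. The group $R$ acts on the multiplicity spaces of the Jordan blocks of $u$, each of which is orthogonal or symplectic. On a symplectic one, $s$ and $h$ lie in a common torus, so we may assume that $s$ acts trivially. On an orthogonal one, by scaling pairs of dual eigenspaces, we may assume that $s$ has eigenvalues $\pm1$.

The Jordan type of $u$ is then $\mathbf p=\mathbf p'\cup\mathbf p''$, according to the eigenvalues $1$ and $-1$ of $s$. The partition $\mathbf p'$ has the same type as $G$. The partition $\mathbf p''$ is of type $C$ with only even parts, or of type $D$ with only odd parts. If $\mathbf p''$ is empty, then $s$ is central and there is nothing to prove.

We describe a representation of $W$ by a bipartition, the trivial one being $(n;\varnothing)$. Let $b_2,b_4,\dots$ be the column lengths of the first partition, and $b_1,b_3,\dots$ those of the second. Call an index $i$ \emph{marked} if it is odd in type $C$, or even in types $B$ and $D$. Put $e=1$ in type $B$ and $e=0$ otherwise. Let $c_1\ge c_2\ge\cdots$ be the column lengths of $\mathbf p$. In these terms, the Springer representation $\chi_{\mathbf p,1}$ of \cite[\S\S11--13]{LIC} is given, for marked $i$, by
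\begin{equation}\label{eqn:columns}
(2b_i,2b_{i+1})=
\begin{cases}
(c_i+e,\ c_{i+1}-e)&\text{if }c_i\equiv e\pmod2,\\
(c_{i+1}+e-1,\ c_i-e+1)&\text{otherwise,}
\end{cases}
\end{equation}
together with $b_1=\lfloor c_1/2\rfloor$ in types $B$ and $D$.

Let $b'$ and $b''$ be the sequences attached to $\mathbf p'$ and $\mathbf p''$, and let $\chi$ have the sequence $b'+b''$. By the Littlewood--Richardson rule, $\chi|_{W_L}$ contains $\chi^L_{u,1}$. For marked $i$ we have $c''_i=c''_{i+1}$. If this number is even, \eqref{eqn:columns} shows that $b'+b''$ agrees with $b$ in positions $i$ and $i+1$. If it is odd, the entries of $b'+b''$ in these positions are
\begin{equation}\label{eqn:swap}
(b_{i+1}+e-1,\ b_i-e+1).
\end{equation}

We translate this into symbols. Let the upper and lower rows have lengths $r_+$ and $r_-$, so that $r_+-r_-$ is $1$ in types $B$ and $C$, and $0$ in type $D$. The nonnegative integers missing from these two rows are, respectively,
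\[
z_{2j}=r_+-1+j-b_{2j}\qquad\text{and}\qquad z_{2j-1}=r_--1+j-b_{2j-1}\qquad(j\ge1).
\]
The operation \eqref{eqn:swap} exchanges $z_i$ and $z_{i+1}$. Hence the symbols of $\chi$ and $\chi_{\mathbf p,1}$ have the same entries, and $\chi$ lies in $\bc$. (In type $D$ it is irreducible, because $\mathbf p$ has an odd part.)

Let $k_0<k_1<\cdots$ be the entries occurring only once. By the description of $\kappa$ in \cite[4.5, 4.6]{Lbook} (see \cite[\S4]{AS}), a label has the form $(x,1)$ exactly when each of the following pairs meets both rows:
\[
\{k_0,k_1\},\{k_2,k_3\},\dots\ \text{ in type }C;\qquad \{k_1,k_2\},\{k_3,k_4\},\dots\ \text{ in types }B,D.
\]
For an integer $N$, subtract the number of entries at most $N$ in the lower row from the number in the upper row. The condition says that this difference always lies in $\{-1,0,1\}$ in type $C$, and in $\{0,1,2\}$ in types $B$ and $D$ (for one ordering of the rows in type $D$). Equivalently, the sequence $z$ can be made weakly increasing by exchanging $z_i$ and $z_{i+1}$ for some marked indices $i$.

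The sequence \eqref{eqn:columns} has this property, since the $c_i$ decrease. The property is clearly preserved by \eqref{eqn:swap}. So $\kappa(\chi)$ has the form $(x,1)$, and Lemma~\ref{lem:test} gives $\eps_g=1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
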